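\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Must a theory with a definable shift have continuum many countable models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremI}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\def\Mon{{\mathfrak C}}
\def\G{{\mathcal G}}
\newcommand{\mk}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We prove that a complete countable theory has $2^{\aleph_0}$ countable models whenever it defines a linear order with a shift, for example an increasing function $f$ with $x<f(x)$. This answers a question of Moconja and Tanovi\'c, who proved the weakly quasi-o-minimal case. We deduce that weakly o-minimal types have simple semiintervals in every theory with few countable models. We also show that small theories with a shift are Borel complete.
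\end{abstract}

\maketitle

\noindent
Let $T$ be a complete theory in a countable language and $(D,<)$ a linear order definable\footnote{Definable means definable with parameters, and imaginary sorts are allowed.} in a model of $T$. By a \emph{step} on $D$ we mean a definable family $(S(x)\mid x\in D)$ of initial parts of $D$ that increases with $x$ and satisfies $x\in S(x)$. Steps can be iterated, and $S$ is a \emph{shift} if for some $a\in D$ the iterates $S(a)\subseteq S^2(a)\subseteq\cdots$ are pairwise distinct. The successor function of an infinite discrete order gives a shift, and so does $x\mapsto x+1$ on $\mathbb Q$. We are interested in what a single shift implies about the number $I(T,\aleph_0)$ of countable models, when nothing is assumed about the rest of the structure.

Shelah \cite{Sh} proved $I(T,\aleph_0)=2^{\aleph_0}$ for linearly ordered theories with Skolem functions, and Tanovi\'c \cite{Tan} proved it for theories with an infinite discrete order. Both arguments depend on choosing definable elements from definable sets. Moconja and Tanovi\'c introduced shifts in \cite{MT1}, and the main theorem of that paper is that a \emph{weakly quasi-o-minimal} theory with a shift has $2^{\aleph_0}$ countable models. They point out that their proof is confined to that class, and they ask whether the result holds for arbitrary theories, even in the following special case \cite[Question 1]{MT1}:
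\begin{center}
if $f$ is a definable increasing function on a definable linear order\\ and $x<f(x)$ for all $x$, must $T$ have $2^{\aleph_0}$ countable models?
\end{center}
Shifts are modelled on the quasi-successors of Alibek, Baizhanov and Zambarnaya \cite{ABZ}. As far as we recall, a many-models theorem for quasi-successors is stated there. The problem is nevertheless recorded as open in the later paper \cite{MT1}, and we use nothing from \cite{ABZ}. We answer it in full generality.

\begin{TheoremI}\label{T1}
Let $T$ be a complete countable theory with a definable shift.
\begin{enumerate}[(i)]
\item $I(T,\aleph_0)=2^{\aleph_0}$.
\item If $T$ is small, then over some finite tuple there are a type-definable convex set $\Pi\subseteq D$ and an invariant convex equivalence relation $\approx$ on $\Pi$ such that every countable linear order is isomorphic to $\Pi(M)/{\approx}$ for some countable $M\models T$.
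\end{enumerate}
\end{TheoremI}

Part of the proof has a parallel in \cite{MT}. There, binary definable sets of a weakly quasi-o-minimal theory are traded for monotone relations in the sense of Simon \cite{Si}, and the monotone data are then organized into convex equivalence relations; see Proposition 5.2 and Lemma 6.2 of \cite{MT}. In an arbitrary theory a definable family of initial parts need not be monotone in any sense. However, it has a monotone hull, and we show that at a suitably isolated type the hull retains the information we need (Lemma \ref{hull}). This takes the place of both weak o-minimality and Skolem functions. The classes of $\approx$ are analogues of the skies in models of arithmetic and of the dependence classes of \cite{MT15,MT20}. The alternative between ``arbitrary'' and ``dense'' orders of classes, which drives our induction, appears in those two papers for regular and for stationarily ordered types.

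Theorem \ref{T1} has consequences for every theory with few countable models.

\begin{TheoremI}\label{T2}
Let $T$ be a complete countable theory with $I(T,\aleph_0)<2^{\aleph_0}$.
\begin{enumerate}[(i)]
\item Every definable strictly increasing map of a definable linear order into itself is the identity.
\item Let $G$ be an $A$-definable step on an $A$-definable order $D$, and let $p\in S(A)$ concentrate on $D$. Then $x\in G(y)\wedge y\in G(x)$ defines a convex equivalence relation on $p(\Mon)$.
\item Every weakly o-minimal type has simple semiintervals.\footnote{See Definition \ref{wom}.}
\end{enumerate}
\end{TheoremI}

For weakly quasi-o-minimal $T$, part (iii) is Theorem 1(1) of \cite{MT2}. Finally, the coding in Theorem \ref{T1}(ii) is canonical, and enough of it survives when the parameters are forgotten.

\begin{TheoremI}\label{T3}
Every small theory with a definable shift is Borel complete.
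\end{TheoremI}

Borel completeness was obtained from orders of archimedean classes by Rast and Sahota \cite{RS} for o-minimal theories; see also Rast \cite{Ra} for colored orders. The difficulty of removing parameters is discussed in \cite{Tan}.

\smallskip
Section 1 fixes terminology. In Section 2 we attach $\Pi$ and $\approx$ to a shift, and in Section 3 we construct monotone hulls. Section 4 contains the main technical result, Proposition \ref{main}, which says that classes can be added to a model one at a time without creating any others. The three theorems are proved in Sections 5--7, and Section 8 lists some questions.

\section{Preliminaries}

We replace $T$ by $T^{eq}$. This does not affect smallness, the number of countable models, or their Borel complexity. We work in a monster model $\Mon$, and models are elementary submodels of $\Mon$. Finite tuples are identified with their sets of entries when convenient. The theory is \emph{small} if it has countably many complete types over $\emptyset$, and hence over each finite set. The following is standard.

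\begin{Fact}\label{small}
If $T$ is not small, then $I(T,\aleph_0)=2^{\aleph_0}$. If $T$ is small and $B$ is finite, then:
\begin{enumerate}[(i)]
\item in every closed subset of $S_x(B)$ the relatively isolated points are dense;
\item every model containing $B$ has an elementary submodel that is prime, hence atomic, over $B$;
\item no chain of $B$-definable sets has the order type of $\mathbb Q$.
\end{enumerate}
\end{Fact}

\subsection{Cuts and steps}
Let $(D,<)$ be a definable linear order. A \emph{cut} is a definable initial part of $D$, and a \emph{$B$-cut} is one defined over $B$. A cut $Y$ \emph{splits} a set $Z\subseteq D$ if $Y$ meets $Z$ and does not contain it.

\begin{Definition}
A \emph{step} is a definable family of cuts $(G(x)\mid x\in D)$ such that $x\in G(x)$, and $x\leq y$ implies $G(x)\subseteq G(y)$. For $Y\subseteq D$ put $G(Y)=\bigcup_{x\in Y}G(x)$. The composition of two steps is $(GH)(x)=G(H(x))$. A step $S$ is a \emph{shift at $a$} if the sequence $(S^n(a)\mid n\geq 1)$ strictly increases.
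\end{Definition}

Thus $G$ is a step exactly when $y\in G(x)$ is a reflexive monotone relation in the sense of \cite{Si,MT}. Note that $(GH)(x)$ contains both $G(x)$ and $H(x)$.

\begin{Remark}\label{examples}
(i) Let $f:D\to D$ be definable and increasing, with $a<f(a)<f^2(a)<\cdots$. Then $S(x)=(-\infty,\max\{x,f(x)\}]$ is a shift at $a$.

(ii) In \cite{MT1,MT2} one starts from a definable family of convex sets $R_x$ with $\min R_x=x$, puts $R^{n+1}_x=\bigcup_{t\in R^n_x}R_t$, and calls $R_a$ a shift if the sets $R^n_a$ strictly increase. Then $S(x)=(-\infty,x]\cup\bigcup_{a\leq t\leq x}R_t$ is a step with $S^n(a)=(-\infty,a]\cup R_a^n$. So our definition covers theirs.
\end{Remark}

\subsection{Weakly o-minimal types}
The next definition, from \cite{MTw,MT2}, is needed only for Theorem \ref{T2}(iii).

\begin{Definition}\label{wom}
Let $p\in S(A)$ and let $<$ be a relatively $A$-definable linear order on $p(\Mon)$. The pair $(p,<)$ is \emph{weakly o-minimal} if every relatively definable subset of $p(\Mon)$ has finitely many convex components. A \emph{semiinterval} is a relatively $Ax$-definable convex subset of $p(\Mon)$ with minimum $x$. It is \emph{simple} if it equals $\{y\in[x]_E\mid y\geq x\}$ for some relatively $A$-definable convex equivalence relation $E$. The type $p$ is \emph{weakly o-minimal} if some pair $(p,<)$ is. It has \emph{simple semiintervals} if all semiintervals of all such pairs are simple.
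\end{Definition}

\section{Basic facts on shifts}

In Sections 2--4, $T$ is small, $S$ is a shift at $a$, and $m$ is a finite tuple over which $D$, $<$, $S$ and $a$ are defined. Put
$$C=\bigcup_n S^n(a),\qquad \Pi=\bigcap\{U\mid U\supseteq C\text{ is an $m$-cut}\}\smallsetminus C.$$
The set $\Pi$ is convex and type-definable over $m$, and $C\cup\Pi$ is an initial part of $D$.

\begin{Lemma}\label{gap}
\begin{enumerate}[(i)]
\item A cut meets $\Pi$ if and only if it contains $C$. In particular $\Pi\neq\emptyset$, and no $m$-cut splits $\Pi$.
\item $S(x)$ splits $\Pi$ for all $x\in\Pi$.
\item If a cut $Y$ splits $\Pi$, then $Y\subsetneq S(Y)$ and $S(Y)$ splits $\Pi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $Y\supseteq C$, then any finitely many of the conditions expressing $x\in Y\cap\Pi$ hold on $S^{n+1}(a)\smallsetminus S^n(a)$ for large $n$. The rest is clear.

(ii) Let $U\supseteq C$ be an $m$-cut. Then $\{y\mid S(y)\subsetneq U\}$ is an $m$-cut containing $C$, so it contains $x$. Thus $U\smallsetminus S(x)\neq\emptyset$ for every such $U$, and compactness gives an element of $\Pi\smallsetminus S(x)$.

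(iii) For $x\in\Pi\smallsetminus Y$ we have $S(Y)\subseteq S(x)$, so $S(Y)$ splits $\Pi$. Suppose that $S(Y)=Y$, and let $Y$ be defined by an instance of $\varphi(x,w)$. Intersect all instances of $\varphi$ that define a cut containing $a$ and closed under $S$. The result is an $m$-cut containing $C$, hence $\Pi$. It is contained in $Y$, a contradiction.
\end{proof}

\begin{Definition}
Let $\G$ be the set of all $m$-definable steps $G$ such that $G(x)$ splits $\Pi$ for every $x\in \Pi$. For $x,y\in\Pi$ write $x\ll y$ if $y\notin G(x)$ for all $G\in\G$. Write $x\approx y$ if neither $x\ll y$ nor $y\ll x$.
\end{Definition}

We have $S\in\G$. The set $\G$ is closed under composition, because $(GH)(x)\subseteq G(z)$ for any $z\in\Pi\smallsetminus H(x)$. Hence $\approx$ is a convex equivalence relation on $\Pi$. Its classes, simply called \emph{classes}, are linearly ordered, and $[x]$ denotes the class of $x$. Note also that
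\begin{equation}\label{GC}
G(C)\subseteq C\quad\text{for all } G\in\G,
\end{equation}
since $G(S^n(a))$ is an $m$-cut that does not contain $\Pi$.

A set $X$ of $n$ classes divides the rest of $\Pi$ into $n+1$ convex sets, the \emph{regions} of $X$. We number them $0,\dots,n$ from left to right. They are type-definable over $m$ and any representatives of the members of $X$.

\begin{Lemma}\label{classes}
\begin{enumerate}[(i)]
\item A cut $Y$ that splits $\Pi$ splits exactly one class, denoted by $[Y]$, and $S(Y)\smallsetminus Y\subseteq[Y]$. If $Y$ is defined over a model $N$, then $Y$ splits $[Y]\cap N$.
\item Classes have no endpoints.
\item Regions are nonempty.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Take any $v\in S(Y)\smallsetminus Y$ and $u\in Y$ with $v\in S(u)$. Then $v\in\Pi$ by Lemma \ref{gap}(iii), and $u\in\Pi$ by (\ref{GC}). So $u\approx v$, and $Y$ splits their class and no other. If $Y$ is defined over $N$, we can choose $u,v\in N$.

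(ii) Apply (i) to the cuts $(-\infty,x)$ and $(-\infty,x]$.

(iii) By compactness and closure under composition, it suffices to treat one $G\in\G$ at a time. Let $x\in\Pi$ and $y\in S(G(x))\smallsetminus G(x)$. Then $y\in\Pi\smallsetminus G(x)$, which handles the last region. If $x\ll z$, then also $z\notin G(y)$, because $G(y)\subseteq (GSG)(x)$. This handles the inner regions. For the first region, note that the cut $\{y\mid x\notin G(y)\}$ contains $C$ by (\ref{GC}), so it meets $\Pi$.
\end{proof}

\begin{Definition}
A finite set $B\supseteq m$ \emph{marks} the class $c$ if some $B$-cut splits $c$. The set of classes marked by $B$ is denoted by $\mk B$.
\end{Definition}

For example, $\mk m=\emptyset$, and $[x]\in\mk B$ for all $x\in B\cap\Pi$. The next lemma is where the shift interacts with smallness.

\begin{Lemma}\label{prime}
Let $B\supseteq m$ be finite.
\begin{enumerate}[(i)]
\item Every model containing $B$ meets all classes in $\mk B$. A model that is atomic over $B$ meets no other class.
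\item $\mk B$ contains no copy of $\mathbb Q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The first statement follows from Lemma \ref{classes}(i). Let $w\in\Pi$, and let $\theta$ isolate $\tp(w/B)$. Then $\theta(\Mon)\subseteq\Pi$. The set $Y$ of strict lower bounds of $\theta(\Mon)$ is a $B$-cut that contains $C$ and omits $w$, so it splits $\Pi$. Since $S(Y)\supsetneq Y$, some solution of $\theta$ lies in $S(Y)\smallsetminus Y$. Then all solutions do, so $[w]=[Y]\in\mk B$.

(ii) follows from Fact \ref{small}(iii).
\end{proof}

\section{Monotone hulls}

\begin{Definition}
Let $\Gamma$ be a region of a finite set of classes that have representatives in the finite set $B\supseteq m$. An element $y\in\Gamma$ is \emph{generic in $\Gamma$ over $B$} if some $\theta\in\tp(y/B)$ is such that all solutions of $\theta$ in $\Gamma$ realize $\tp(y/B)$. We then say that $\theta$ \emph{isolates $\tp(y/B)$ in $\Gamma$}.
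\end{Definition}

By Fact \ref{small}(i), every $B$-formula that has a solution in $\Gamma$ has a generic one. For the rest of this section we assume that $\mk B$ is finite, that its members have representatives in $B$, and that $\Gamma$ is a region of $\mk B$. Then no $B$-cut splits $\Gamma$.

\begin{Lemma}\label{cofinal}
If $u\in\Gamma$, then the realizations of $\tp(u/B)$ are cofinal and coinitial in $\Gamma$.
\end{Lemma}
\begin{proof}
Suppose that no realization lies above $z\in\Gamma$. By compactness some $\varphi\in\tp(u/B)$ has no solution above $z$. As $\Gamma$ has no maximum, the downward closure of $\varphi(\Mon)$ is a $B$-cut splitting $\Gamma$, which is impossible. For coinitiality, use the cut of strict lower bounds of $\varphi(\Mon)$.
\end{proof}

\begin{Lemma}\label{hull}
Let $y$ be generic in $\Gamma$ over $B$, and suppose that $By$ marks a class in $\Gamma$ other than $[y]$. Then:
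\begin{enumerate}[(i)]
\item there is a $B$-definable step $G$ such that, for every $z\in\Gamma$, the cut $G(z)$ contains $[z]$ and splits $\Gamma$;
\item for every $z\in\Gamma$, the set $Bz$ marks a class in $\Gamma$ above $[z]$ and a class in $\Gamma$ below $[z]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\theta$ isolate $\tp(y/B)$ in $\Gamma$. Let $g(x)$ be a $B$-definable family of cuts such that $g(y)$ splits a class in $\Gamma$ other than $[y]$. Fix $z\in\Gamma$.

\smallskip
Case 1. $[g(y)]>[y]$. Define a step by
$$G(t)=\bigcap\{g(x)\mid \theta(x),\ x\geq t,\ x\in g(x)\},$$
where the empty intersection is $D$. Consider some $x$ occurring in $G(z)$. If $x\in\Gamma$, then $x\equiv_B y$, so $g(x)$ contains $[x]$ and hence $[z]$. If $x>\Gamma$, then $x\in g(x)$ gives $\Gamma\subseteq g(x)$. Thus $[z]\subseteq G(z)$. By Lemma \ref{cofinal} there is $x\geq z$ with $x\equiv_By$. Then $G(z)\subseteq g(x)$, so $G(z)$ splits $\Gamma$.

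\smallskip
Case 2. $[g(y)]<[y]$. Define a step by
$$G(t)=\{u\mid t\notin g(x)\text{ for all $x\leq u$ with $\theta(x)$ and $x\notin g(x)$}\}.$$
Let $u\in[z]$, and let $x\leq u$ satisfy $\theta(x)$ and $x\notin g(x)$. If $x<\Gamma$, then $z\notin g(x)$. If $x\in\Gamma$, then $x\equiv_By$, so $[g(x)]<[x]\leq[z]$ and again $z\notin g(x)$. Thus $[z]\subseteq G(z)$. By Lemma \ref{cofinal}, some automorphism over $B$ moves an element of $g(y)\cap\Gamma$ above $z$. The image $x$ of $y$ satisfies $\theta(x)$, $x\notin g(x)$ and $z\in g(x)$. So $x\in\Gamma\smallsetminus G(z)$.

\smallskip
(ii) The cut $G(z)$ marks a class above $[z]$. The $Bz$-cut $K=\{u\mid z\notin G(u)\}$ is disjoint from $[z]$, so it suffices to show that it meets $\Gamma$. Choose $u_0\in\Gamma$ and $z_0\in\Gamma\smallsetminus G(u_0)$. By Lemma \ref{cofinal}, some automorphism over $B$ moves $z_0$ below $z$. The image of $u_0$ lies in $K\cap\Gamma$.
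\end{proof}

\section{Regular tuples}

\begin{Definition}
\emph{Regular tuples} $B$, together with finite sets of classes $X(B)$, are defined recursively.
\begin{enumerate}[(a)]
\item The tuple $m$ is regular and $X(m)=\emptyset$.
\item If $B$ is regular and $\tp(w/B)$ is isolated, then $Bw$ is regular and $X(Bw)=X(B)$.
\item If $B$ is regular and $y$ is generic over $B$ in a region of $X(B)$, then $By$ is regular and $X(By)=X(B)\cup\{[y]\}$. We call $y$ a \emph{generic entry}.
\end{enumerate}
A tuple obtained from $B$ by applying (b) and (c) finitely many times is a \emph{regular extension} of $B$. Two finite sets of classes containing $X(B)$ are \emph{similar over $B$} if they have equally many members in each region of $X(B)$.
\end{Definition}

\begin{Proposition}\label{main}
Let $B$ be regular and let $N$ be a model.
\begin{enumerate}[(i)]
\item $\mk B=X(B)$.
\item Suppose that $B\subseteq N$, that $\Gamma$ is a region of $X(B)$, and that the $B$-formula $\theta$ has a solution in $\Gamma$. Then for each $v\in \Gamma\cap N$ it has a solution $x\geq v$ in $[v]\cap N$.
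\item Suppose that $B$ is a regular extension of $B_0\subseteq N$. Let $X$ be a set of classes meeting $N$ that is similar to $X(B)$ over $B_0$. Then $N$ contains a tuple $\tilde B\equiv_{B_0}B$ with $X(\tilde B)=X$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We use induction on the length of $B$. Parts (i) and (iii) hold for $m$. Assume that they hold for $B$, and hence for its conjugates over $m$. We prove (ii) for $B$, and then (i) and (iii) for its regular extensions by one entry. Let $n=|X(B)|$.

\medskip
\textsc{Claim 1.} If $y$ is generic over $B$ in a region $\Gamma$ of $X(B)$, then $[y]$ is the only class in $\Gamma$ marked by $By$.

\smallskip
Suppose not, so that Lemma \ref{hull} applies.

First let $n=0$. Then $\Gamma=\Pi$ and $\tp(B/m)$ is isolated. Let $G^*(z)$ be the intersection of the cuts $G'(z)$, where $G'$ ranges over the $m$-conjugates of the step given by Lemma \ref{hull}(i). Since $\tp(B/m)$ is isolated, $G^*$ is an $m$-definable step. For $z\in\Pi$ the cut $G^*(z)$ contains $[z]$ and splits $\Pi$. So $G^*\in\G$ and $SG^*\in\G$. But then the elements of the nonempty set $S(G^*(z))\smallsetminus G^*(z)$ belong to $[z]$, a contradiction.

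Now let $n\geq1$, and let $\Gamma$ be the $i$-th region. Choose classes $d_1<\dots<d_{n+1}$, and let $N_0$ be prime over $m$ and one representative of each. By Lemma \ref{prime}, the classes meeting $N_0$ contain no copy of $\mathbb Q$.

Suppose that $i<n$, and take classes $c,c'$ meeting $N_0$ with $d_{i+1}\leq c<c'\leq d_{i+2}$. By (iii), $N_0$ contains $\tilde B\equiv_mB$ with
$$X(\tilde B)=\{d_1,\dots,d_i,\,c',\,d_{i+3},\dots,d_{n+1}\}.$$
The $i$-th region of $X(\tilde B)$ contains $c$. For $z\in c\cap N_0$, Lemma \ref{hull}(ii) shows that $\tilde Bz$ marks a class strictly between $c$ and $c'$. This class meets $N_0$. Hence the classes between $d_{i+1}$ and $d_{i+2}$ that meet $N_0$ are densely ordered, a contradiction.

If $i=n$, take $d_n\leq c<c'\leq d_{n+1}$, choose $\tilde B$ with $X(\tilde B)=\{d_1,\dots,d_{n-1},c\}$, and take $z\in c'\cap N_0$. The class below $[z]$ given by Lemma \ref{hull}(ii) lies strictly between $c$ and $c'$, and we reach the same contradiction.

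\medskip
\textsc{Claim 2.} Part (ii) holds for $B$.

\smallskip
Strengthening $\theta$, we may assume that it isolates a type in $\Gamma$. It suffices to find a solution $x\geq v$ in $[v]$. Indeed, such an $x$ lies in $G(v)$ for some $G\in\G$, and then there is a solution in $G(v)\cap N$ that is $\geq v$.

Suppose there is none. Let $Y$ be the downward closure of the set of solutions below $v$. By Lemma \ref{cofinal} some of these solutions lie in $\Gamma$, so $Y$ splits $\Pi$. Then $S(Y)\neq Y$, so there is a solution $x<v$ with $Y\subseteq S(x)$. Increasing $x$, we may assume that $x\in\Gamma$, so $x$ is generic. Consider the $Bx$-cut
$$Z=\{z\mid\text{every solution of $\theta$ that is $\leq z$ belongs to $S(x)$}\}.$$
It contains $[v]$ by our assumption, and hence it contains $[x]$. By Lemma \ref{cofinal} some solution in $\Gamma$ lies outside $S(x)$, so $Z$ splits $\Gamma$. Thus $Bx$ marks a class in $\Gamma$ above $[x]$, contrary to Claim 1.

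\medskip
Now consider extensions by one entry. If $\tp(w/B)$ is isolated, then a prime model over $Bw$ is atomic over $B$. So $\mk{Bw}=\mk B$ by Lemma \ref{prime}(i), and (iii) for $Bw$ is clear.

Let $y$ be generic over $B$. To get (iii) for $By$, apply (iii) to $B$ and the set $X$ with the member corresponding to $[y]$ removed. Then apply Claim 2 to the resulting copy of $B$, using a formula that isolates the corresponding copy of $\tp(y/B)$ in its region. It remains to prove (i).

\medskip
\textsc{Claim 3.} $\mk{By}=X(By)$.

\smallskip
Clearly $X(By)\subseteq\mk{By}$. Suppose that $By$ marks a class in the $l$-th region of $X(By)$, where $0\leq l\leq n+1$. Put $j=\min\{l,n\}$, and choose $y'$ generic over $B$ in the $j$-th region of $X(B)$. The class $[y']$ divides that region into the $j$-th and $(j+1)$-th regions of $X(By')$. Let $N_0$ be prime over $By'$. By Claim 1 and Lemma \ref{prime}(i), $N_0$ does not meet the $l$-th region of $X(By')$.

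On the other hand, by (iii) for $By$, the model $N_0$ contains a tuple $B^*\equiv_m By$ with $X(B^*)=X(By')$. This tuple marks a class in the $l$-th region, and $N_0$ meets that class. This contradiction proves the claim and the proposition.
\end{proof}

\section{Proof of Theorem 1}

Keep the notation of Sections 2--4. For a model $M\supseteq m$, let $I(M,m)$ be the linear order of the classes that meet $M$. Call $(M,m)$ \emph{regular} if every finite subset of $M$ is contained in a regular tuple from $M$.

\begin{Proposition}\label{exist}
For every countable linear order $I$ there is a countable regular $(M_I,m)$ with $I(M_I,m)\cong I$. For orders $I$ with domain $\omega$, the map $I\mapsto M_I$ can be chosen Borel.
\end{Proposition}
\begin{proof}
Enumerate $I$ and build a chain $m=B_0,B_1,\dots$ of regular extensions, alternating two kinds of moves. In a move of the first kind, take the next element $i\in I$, if any is left. Add a generic entry $y_i$ in the region that corresponds to the position of $i$ among the earlier elements. In a move of the second kind, take a consistent formula over the current tuple and add a solution whose type over that tuple is isolated. We arrange that every formula is eventually treated.

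By the Tarski--Vaught test the union $M_I$ is a model, and it is regular. Each $w\in M_I\cap\Pi$ belongs to some $B_k$, so $[w]\in\mk{B_k}=X(B_k)$ by Proposition \ref{main}(i). Hence $i\mapsto[y_i]$ is an isomorphism of $I$ onto $I(M_I,m)$.

For the last statement, enumerate the countably many types over $m$, and let each move use the first suitable one. Then $\tp(B_k/m)$ depends on only a finite part of $I$. So the diagram of $M_I$, with its elements numbered in order of first appearance, depends continuously on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (ii) is Proposition \ref{exist}. For (i) we may assume that $T$ is small, by Fact \ref{small}. The order $I(M,m)$ is an isomorphism invariant of $(M,m)$, so there are $2^{\aleph_0}$ pairwise non-isomorphic countable structures $(M,m)$. A countable model has only countably many finite tuples, so $I(T,\aleph_0)=2^{\aleph_0}$.
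\end{proof}

By Remark \ref{examples}, this answers \cite[Question 1]{MT1} and extends \cite[Theorem 1]{MT1} to all complete countable theories.

\section{Proof of Theorem 2}

In this section $I(T,\aleph_0)<2^{\aleph_0}$, so by Theorem \ref{T1} there are no definable shifts.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that $f(a)\neq a$. Reversing the order if necessary, we have $a<f(a)<f^2(a)<\cdots$, and Remark \ref{examples}(i) gives a shift.

\smallskip
(ii) The argument here is that of \cite[Section 2]{MT2}. It suffices to show that if $x,y,z\models p$, $y\in G(x)$ and $z\in G(y)$, then $z\in G(x)$. Suppose not. Choose an automorphism $\sigma$ over $A$ with $\sigma(x)=z$, and put $x_n=\sigma^n(x)$. Then $x_{n+1}\in G^2(x_n)\smallsetminus G(x_n)$. By induction $x_n\in G^{2n}(x)\smallsetminus G^n(x)$ for $n\geq1$. So $G$ is a shift at $x$, a contradiction.

\smallskip
(iii) Let $(p,<)$ be a weakly o-minimal pair over $A$, and consider a semiinterval with minimum $x$. By compactness, $<$ extends to an $A$-definable order $D$, and the semiinterval equals $f(x)\cap p(\Mon)\cap[x,+\infty)$ for some $A$-definable family of cuts $f$.

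For $y\models p$ put $W(y)=\{u\in D\mid y\in f(u)\}$. This set and its complement have finitely many convex components on $p(\Mon)$. As in \cite[Lemma 1.5(i)]{MT}, compactness gives $\theta\in p$ such that they have the same number of components on $\theta(\Mon)\subseteq D$. So every component on $\theta(\Mon)$ meets $p(\Mon)$, and the same $\theta$ works for all $y\models p$. Define an $A$-definable step by
$$G(t)=(-\infty,t]\cup\bigcup\{f(u)\mid\theta(u),\ u\leq t\}.$$
For $t,y\models p$ we claim that
\begin{equation}\label{trace}
y\in G(t)\quad\text{if and only if}\quad y\in f(u)\text{ for some }u\leq t\text{ realizing }p.
\end{equation}
Indeed, if $y\leq t$, then $u=t$ works. If $u\leq t$ lies in $W(y)\cap\theta(\Mon)$, then the component of $u$ contains a realization of $p$. Either that realization is $\leq t$, or the component contains $t$. The converse implication is clear.

Let $E$ be the equivalence relation given by (ii). Since $f(x)\subseteq G(x)$, the semiinterval is contained in $[x]_E$. It remains to show that $[x]_E\subseteq f(x)$.

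Suppose that $y\in[x]_E\smallsetminus f(x)$, so $x<y$. For each $t\in[y]_E$ with $t\leq y$, (\ref{trace}) gives a realization $u\leq t$ of $p$ in $W(y)$. Then $y\in G(u)$, so $u\in[y]_E$. Thus $W(y)$ is coinitial in $[y]_E$. Having finitely many components, it contains $\{u\in[y]_E\mid u\leq t_0\}$ for some $t_0\leq y$ in $[y]_E$.

Choose an automorphism $\sigma$ over $A$ with $\sigma(y)=t_0$. Then $\sigma(x)\in[y]_E$ and $\sigma(x)<t_0$, so $y\in f(\sigma(x))$. But $t_0\notin f(\sigma(x))$ and $t_0\leq y$, a contradiction.
\end{proof}

\section{Proof of Theorem 3}

We return to the setting of Sections 2--4. First we show that a countable regular model is determined by its order of classes.

\begin{Lemma}\label{extend}
If $(M,m)$ is regular, $B\subseteq M$ is regular and $w\in M$, then some regular extension of $B$ in $M$ contains $w$.
\end{Lemma}
\begin{proof}
Choose a regular tuple $B^*\subseteq M$ containing $Bw$, and let $N\preccurlyeq M$ be prime over $B^*$. By Proposition \ref{main} we can add generic entries from $N$ to $B$ and obtain a regular $B_1$ with $X(B_1)=X(B^*)$. Since $N$ is atomic over $B^*$, the tuple $B_2=B^*B_1$ is regular and has the same generic entries as $B^*$. We show that $\tp(B_2/B_1)$ is isolated. Then $B_1w$ is the required extension.

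By induction on length, $\tp(B_2/m)$ is implied by a single $m$-formula $\chi$ together with the condition that the generic entries lie in $\Pi$ and form a $\ll$-chain in the correct order. Each generic entry $x$ of $B_2$ is in the class of a generic entry $x'$ of $B_1$. So $x\in G(x')\wedge x'\in G(x)$ holds for some $G\in\G$. By (\ref{GC}) this formula implies $x\in[x']$. These formulas, together with $\chi$ and the equations specifying the entries from $B_1$, isolate $\tp(B_2/B_1)$.
\end{proof}

\begin{Proposition}\label{unique}
Let $(M,m)$ and $(\tilde M,m)$ be countable and regular, and let $h:I(M,m)\to I(\tilde M,m)$ be an isomorphism. Suppose that $B\subseteq M$ and $\tilde B\subseteq\tilde M$ are regular, $B\equiv_m\tilde B$, and $h(X(B))=X(\tilde B)$. Then $B\mapsto\tilde B$ extends to an isomorphism $M\to\tilde M$ that induces $h$.
\end{Proposition}
\begin{proof}
The pairs $(B,\tilde B)$ as in the statement form a back-and-forth system. Indeed, by Lemma \ref{extend} any given element of $M$ belongs to a regular extension $B'$ of $B$. By Proposition \ref{main}(ii) we can copy the new entries one by one into $\tilde M$, placing the copy of each generic entry $y$ in the class $h([y])$. The other direction is symmetric.
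\end{proof}

Next we compare the orders that arise from two choices of the parameter. The comparison is made by a monotone map between classes, in the spirit of the weak monotonicity theorem of \cite{MT}.

\begin{Proposition}\label{compare}
Let $M$ be countable, and let $m'\equiv m$ be such that $(M,m)$ and $(M,m')$ are both regular. Put $I=I(M,m)$ and $J=I(M,m')$. Suppose that:
\begin{enumerate}[(a)]
\item every infinite convex subset of $I$ contains a copy of $\mathbb Q$;
\item every finite subset of $J$ is fixed pointwise by a nontrivial automorphism of $J$.
\end{enumerate}
Then some infinite convex subset of $I$ is isomorphic or anti-isomorphic to a convex subset of $J$.
\end{Proposition}
\begin{proof}
We put a prime on notions defined from $m'$ in place of $m$. If $B\subseteq M$ is finite and contains $m'$, then $\mk B'$ is a finite subset of $J$, because $B$ is contained in an $m'$-regular tuple.

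Choose a regular $B_0\subseteq M$ containing $m'$. Adding finitely many generic entries, we may assume that each region of $X_0=X(B_0)$ contains either no member of $I$ or infinitely many. Below, ``extension'' means ``regular extension of $B_0$ in $M$'', and ``similar'' means ``similar over $B_0$''.

\medskip
\textsc{Claim 1.} For an extension $B$, the set $\mk B'$ depends only on $X(B)$.

\smallskip
Let $B_1$ and $B_2$ be extensions with $X(B_1)=X(B_2)$. By Proposition \ref{main}(iii), a prime model over $B_2$ inside $M$ contains some $\tilde B_1\equiv_{B_0}B_1$ with $X(\tilde B_1)=X(B_1)$. By Lemma \ref{prime}(i), $\mk{\tilde B_1}'\subseteq\mk{B_2}'$.

Let $N\preccurlyeq M$ be prime over a regular tuple containing $B_1\tilde B_1$. Then $(N,m)$ is regular, so by Proposition \ref{unique} some automorphism of $N$ maps $B_1$ to $\tilde B_1$. It fixes $m'$, so it acts on the finite chain $I(N,m')$, necessarily as the identity. Hence $\mk{B_1}'=\mk{\tilde B_1}'\subseteq\mk{B_2}'$. The claim follows by symmetry.

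\medskip
For finite $X$ with $X_0\subseteq X\subseteq I$, write $Y(X)=\mk B'$, where $B$ is any extension with $X(B)=X$. Let $Y_k(X)$ be the $k$-th member of this finite chain.

Suppose that $X$ and $\tilde X$ are similar, and that the order isomorphism between them maps $X_1\supseteq X_0$ to $\tilde X_1$. Choose an extension $B_1$ with $X(B_1)=X_1$, extend it to $B$ with $X(B)=X$, and copy $B$ onto $\tilde X$ by Proposition \ref{main}(iii). This shows that $Y(X)$ and $Y(\tilde X)$ have the same size, and that the unique isomorphism between them maps $Y(X_1)$ onto $Y(\tilde X_1)$. Consequently:
\begin{enumerate}
\item[$(*)$] whether $Y_k(X_1)$ is below, equal to, or above $Y_k(X_2)$ depends only on the isomorphism type over $X_0$ of the chain $X_1\cup X_2$ with its two distinguished subsets.
\end{enumerate}

\medskip
\textsc{Claim 2.} There are $X$, $k$ and a region $\Gamma$ of $X$ such that the set $R$ of members of $I$ lying in $\Gamma$ is infinite, and $\Phi(c)=Y_k(X\cup\{c\})$ is strictly monotone on $R$.

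\smallskip
Choose an $m'$-regular tuple in $M$ containing $B_0$. By (b) and Proposition \ref{unique}, some automorphism $\sigma$ of $M$ over this tuple moves some $j\in J$. Choose an extension $B$ with $j\in\mk B'$, say $j=Y_k(X(B))$. Then $\sigma(j)=Y_k(X(\sigma B))$, so $Y_k$ differs on two similar sets.

Any two similar sets are connected by a sequence of similar sets in which one member is moved at a time, without passing any other member. So for some $X$, the map $\Phi$ takes different values at two classes $c_1,c_2$ in one region of $X$. By $(*)$, $\Phi$ is strictly monotone on that region. By (a) and the choice of $B_0$, we can replace $X\cup\{c_1,c_2\}$ by a similar set in which infinitely many members of $I$ lie between $c_1$ and $c_2$. By $(*)$ this preserves strict monotonicity, which proves the claim.

\medskip
Fix an extension $B$ with $X(B)=X$, and a formula $\theta$ isolating a type over $B$ in $\Gamma$. There is a $B$-definable family $g$ of cuts of $D'$ such that $g(y)$ splits $\Phi([y])$ for one solution $y\in M\cap\Gamma$ of $\theta$, and therefore for all of them. Choose solutions $y_1<y_2$ in $M\cap\Gamma$ such that the interval $I_0$ of $I$ strictly between $[y_1]$ and $[y_2]$ is infinite. Let $J_0$ be the interval of $J$ strictly between $\Phi([y_1])$ and $\Phi([y_2])$.

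For $z\in D'$, let $h(z)$ be the downward closure of
$$\{y_1\}\cup\{y\mid y_1\leq y\leq y_2,\ \theta(y),\ z\notin g(y)\}$$
if $\Phi$ is increasing. If $\Phi$ is decreasing, replace $z\notin g(y)$ by $z\in g(y)$. The cut $h(z)$ splits $\Pi$, it is monotone in $z$, and $[y_1]\leq[h(z)]\leq[y_2]$.

Let $z\in M$ lie in a class from $J_0$. Suppose first that this class is $\Phi(c)$, where $c\in I_0$. By Proposition \ref{main}(ii), $h(z)$ contains all elements of $M$ in classes below $c$. It contains no element of $M$ in a class above $c$. So $[h(z)]=c$, by Lemma \ref{classes}(i). If the class of $z$ is not a value of $\Phi$, then $h(z)$ is the same for all $z\in M$ in that class. Therefore $z\mapsto[h(z)]$ induces a monotone map $\Psi:J_0\to I$ with $\Psi(\Phi(c))=c$ for all $c\in I_0$.

Let $B'\subseteq M$ be an $m'$-regular tuple containing $By_1y_2$. It marks $\Phi([y_1])$ and $\Phi([y_2])$. Hence some region of $X'(B')$ meets $J$ in a convex set $R'\subseteq J_0$ that contains infinitely many values of $\Phi$.

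By Proposition \ref{main}(iii) for $m'$, there is a single type over $B'$ that is realized by a pair $(z_1,z_2)\in M^2$ in any two prescribed classes $d_1<d_2$ from $R'$. Whether $[h(z_1)]=[h(z_2)]$ depends only on this type. Since $\Psi$ is not constant on $R'$, it is strictly monotone there.

Finally, let $c\in I$ lie strictly between $\Psi(d_1)$ and $\Psi(d_2)$, where $d_1,d_2\in R'$. Then $c\in I_0$ and $\Psi(\Phi(c))=c$. By monotonicity $\Phi(c)$ lies between $d_1$ and $d_2$, so $c\in\Psi(R')$. Thus $\Psi(R')$ is convex, and the proof is complete.
\end{proof}

It remains to find orders that can be recognized from any infinite convex piece.

\begin{Lemma}\label{code}
There is a Borel map $L\mapsto I_L$ on countably infinite linear orders that preserves isomorphism and has the following properties. Each $I_L$ satisfies conditions (a) and (b) of Proposition \ref{compare}. If an infinite convex subset of $I_L$ is isomorphic or anti-isomorphic to a convex subset of $I_K$, then $L\cong K$.
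\end{Lemma}
\begin{proof}
Put $L^+=\{-\infty\}\cup L\cup\{+\infty\}$. Order the sequences $(q_1,l_1,\dots,q_n,l_n)$, where $n\geq1$, $q_i\in\mathbb Q$ and $l_i\in L^+$, lexicographically, with proper initial segments first. For any two sequences $s<s'$ there is $q\in\mathbb Q$ such that the whole family $\{(s,q,l)\mid l\in L^+\}$ lies strictly between them. In particular the order is dense.

Obtain $I_L$ by replacing each sequence by a chain of size $3n-1$, $3n$ or $3n+1$, according as $l_n=-\infty$, $l_n\in L$ or $l_n=+\infty$. Call these chains \emph{left}, \emph{middle} and \emph{right blocks of depth $n$}. They are the maximal finite convex subsets of $I_L$. Condition (a) follows from density, and (b) follows by letting automorphisms of $\mathbb Q$ act on $q_1$.

Call two left or right blocks of depth $n$ \emph{consecutive} if no other left or right block of depth $n$ lies between them. A consecutive pair always consists of a left block followed by a right one, because $\mathbb Q$ is dense and has no maximum. The middle blocks of depth $n$ between them are ordered as $L$.

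Every infinite convex subset of $I_L$ contains a consecutive pair in its interior. An isomorphism or anti-isomorphism onto a convex subset of $I_K$ maps this pair to a consecutive pair, preserving the sizes of blocks. So it preserves the order, and it gives $L\cong K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the Borel map $L\mapsto M_{I_L}$ given by Lemma \ref{code} and Proposition \ref{exist}, with the parameter $m$ forgotten. If $L\cong K$, then $M_{I_L}\cong M_{I_K}$ by Proposition \ref{unique}.

Conversely, given an isomorphism $M_{I_K}\to M_{I_L}$, let $m'$ be the image of $m$. Then $M_{I_L}$ is regular over $m$ with order of classes $I_L$, and regular over $m'$ with order of classes $I_K$. Proposition \ref{compare} and Lemma \ref{code} give $L\cong K$.

So isomorphism of countable linear orders is Borel reducible to isomorphism of countable models of $T$. The former is Borel complete by Friedman and Stanley \cite{FS}.
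\end{proof}

\section{Concluding remarks}

We first record a consequence of Theorem \ref{T2}(iii). By \cite[Section 2]{MT2}, a weakly o-minimal pair $(p,<)$ over $A$ has simple semiintervals if and only if its relatively $A$-definable binary relations are as described below.

\begin{Corollary}
Suppose that $I(T,\aleph_0)<2^{\aleph_0}$ and that $(p,<)$ is a weakly o-minimal pair over $A$. Then every relatively $A$-definable subset of $p(\Mon)^2$ is a Boolean combination of $x\leq y$, $y\leq x$ and relatively $A$-definable convex equivalence relations.
\end{Corollary}

Theorem \ref{T1} reduces Vaught's conjecture for linearly ordered theories to theories without shifts. It does not settle the weakly o-minimal case, which is listed as open in \cite{MT2}.

Our proof uses repeatedly that any two cuts are comparable, so we do not know whether linearity is needed.

\begin{Question}
Suppose that $f$ is a definable increasing map on a definable partial order, and that $x<f(x)$ for all $x$. Must $T$ have $2^{\aleph_0}$ countable models?
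\end{Question}

The set $\G$ and the relation $\approx$ can be defined for any infinite maximal convex set not split by $m$-cuts, whether or not it comes from a shift. In that generality an isolated type may meet many classes, so Lemma \ref{prime} can fail.

\begin{Question}
Let $T$ be small, and let $\Pi$ be such a set on which $\approx$ is not relatively definable. Is it true that either every countable linear order occurs as $\Pi(M)/{\approx}$, or $\Pi(M)/{\approx}$ is dense whenever it has at least two elements?
\end{Question}

\end{document}
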